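# On the number, the entropy and the birth of repellers in the quasi-periodically forced logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chawanya and Sakai located repellers of the quasi-periodically forced logistic map (QPLM) numerically, by iterating vertical segments. We prove that their construction is an exact decomposition for all parameters: every ergodic measure with positive Lyapunov exponent lies on exactly one of countably many transitive repellers. Whatever the forcing, at most $(\log 4)/h-1$ repellers have entropy $h$ or more. A stable strip of the segment map that encloses a torus or a strange non-chaotic attractor (SNA) always contains a repeller of positive entropy, and the saddle between the strip and the torus cannot be smooth. For golden-mean forcing and large parameters, the first repeller is born with entropy close to $\log 2$, so the entropy of the QPLM is discontinuous. We also give an exact segment test for SNAs.

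> Unstable invariant sets organize the bifurcations of a dynamical system. Under quasi-periodic forcing there are no periodic orbits from which to build them, and they have been known mostly through pictures. Here we show that the images of short segments identify these sets exactly. We bound how many strongly chaotic ones can coexist, and we show that chaos can be hidden beside a smooth attractor and can appear all at once.

## I. Introduction

Quasi-periodically forced maps have been studied intensively since the discovery of SNAs and of the fractalization of tori [1, 2]. In the forced logistic map, several routes to SNAs are attributed to collisions with unstable sets. An example is the "ring-shaped" set found by rational approximation of the forcing [3].

Chawanya and Sakai [4] obtained images of such sets without rational approximation. They followed vertical segments, and grouped repelling points by the invariant strip, or "basin of repulsion", to which their neighborhoods converge. They took for granted that this strip exists and that each group is transitive. They also suggested that the ring-shaped repeller is born in a non-uniform saddle-node bifurcation, with a positive exponent already at its birth. Their evidence was numerical.

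For unforced maps, the decomposition into transitive pieces is classical [5, 6], and the entropy of the quadratic family is continuous [7]. Less is known under forcing. Periodic strips obey a Sharkovskii theorem [8], and they force positive entropy when their period is not a power of two [9]. Forced circle maps with a nontrivial rotation interval have positive entropy [10]. Neither criterion is available from the existence of a single absorbing strip. For random interval maps, Atnip et al. [11] point out the lack of a decomposition into transitive components, and work with contracting potentials instead. Non-smooth bifurcations of invariant graphs have been proved in several special classes [12–14].

In this paper we prove the decomposition behind the method of [4], and then use it to count repellers and to study their entropy. We borrow the segment map and the basin of repulsion from [4]. Grouping hyperbolic measures by their unstable sets is modeled on homoclinic classes of measures [15]. We also use Singer's argument in a forced form [16, 17], and an induction over scales of the kind used in [12–14].

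Section II gives the definitions and Section III the results. Section IV summarizes them and says what remains open. All proofs are in the appendix.

## II. Method

### A. The forced map and its segment map

We consider

$$M(\theta,x)=(\sigma\theta,f_\theta(x)),\qquad f_\theta(x)=c(\theta)-x^2 .$$

Here $\sigma$ is a homeomorphism of a compact metric space with an ergodic invariant probability $m$, and $c$ is continuous. The QPLM is the case

$$\sigma\theta=\theta+\omega \bmod 1,\qquad c(\theta)=a+\epsilon\cos 2\pi\theta,$$

with $\omega$ irrational and $m$ Lebesgue measure.

A *measure* always means an $M$-invariant probability that projects to $m$. It has bounded support. Its Lyapunov exponent is $\lambda(\mu)=\int\log|2x|\,d\mu$, and $h(\mu)$ is its entropy relative to the forcing. For the QPLM this is the ordinary entropy.

An *invariant graph* is a bounded measurable function $\varphi$ with $f_\theta(\varphi(\theta))=\varphi(\sigma\theta)$ almost everywhere (a.e.). It carries a measure, whose exponent we write $\lambda(\varphi)$. If $\lambda(\varphi)<0$, we call $\varphi$ a *torus* when it agrees a.e. with a continuous function, and an *SNA* otherwise.

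A *segment* is a closed interval in a fiber, and its lower end may be $-\infty$. The *segment map* sends a segment $J$ to its image $MJ$. Segments are compared through the arctangents of their endpoints. A segment *folds* if it has $0$ in its interior.

### B. Repellers and basins of repulsion

A *cycle* $A$ assigns measurably to a.e. $\theta$ a set of $p(A)<\infty$ nondegenerate segments, called *strands*. We require that $M$ map the strands over $\theta$ bijectively to those over $\sigma\theta$, and that this finite extension of the forcing be ergodic. An invariant strip is a cycle with one strand.

A segment $J$ in a strand $I$ is *attracted* if $\operatorname{dist}(M^nJ,M^nI)\to0$ along a set of times of density one. Put

$$R(I)=\{x\in\operatorname{int}I:\ \text{every segment }J\subset I\text{ with }x\in\operatorname{int}J\text{ is attracted}\},$$

and let $R(A)$ be the union of these sets over all strands. This is the set that the subdivision algorithm of [4] is designed to approximate.

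If $R(A)$ carries an ergodic measure with $\lambda>0$, we call it a *repeller* and call $A$ its *basin of repulsion*. The entropy $h(A)$ of the repeller is the supremum of the entropies of such measures.

The *folding frequency* $\nu(A)$ is the fraction of time for which the orbit of a typical strand folds. We write $B\prec A$ if $B\ne A$ and a.e. strand of $B$ lies in a strand of $A$.

## III. Results

The first two theorems hold for every forcing described above, including chaotic forcing.

**Theorem 1 (decomposition).**

(a) *Every ergodic measure with positive exponent is carried by exactly one repeller. There are at most countably many repellers, and any two are disjoint over a.e. $\theta$.*

(b) *Repellers are transitive in the following strong sense. For a.e. $\theta$, let $J$ be a segment in a strand $I$ whose interior meets $R(I)$, and let $\eta>0$. Then for a set of $n$ of density one, $M^n(J\cap R(I))$ contains every point of $R(M^nI)$ farther than $\eta$ from the ends of $M^nI$.*

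(c) *If two different basins of repulsion fold over a common set of $\theta$ of positive measure, then one is $\prec$ the other.*

Several nested repellers were observed in [4] near the point where torus doubling terminates. The next theorem shows that they have to share a fixed amount of folding.

**Theorem 2 (counting).** *For basins of repulsion $A$ and $B$,*

$$h(A)\le\nu(A)\log2,\qquad\text{and}\qquad h(A)\le\big(\nu(A)-\nu(B)\big)\log 3\ \ \text{ if }B\prec A. \tag{1}$$

*Consequently the entropies along any nested chain of repellers sum to at most $\log3$. For $0<h\le\log 2$,*

$$\#\{\text{repellers with entropy}\ge h\}\le\frac{\log4}{h}-1 .$$

*At most one repeller has entropy greater than $\log2\,\log3/\log6\approx0.425$.*

The constant $\log 3$ in (1) is attained by a forcing of period two.

From now on $\sigma$ is an irrational rotation. A *continuous strip* is a family $A(\theta)=[d(\theta),u(\theta)]$ with continuous $d<u$ and $f_\theta A(\theta)=A(\theta+\omega)$. It is *stable* if it is an asymptotically stable invariant set of the segment map. These are the attractors of positive length that the method of [4] searches for.

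**Theorem 3 (hidden chaos).** *If a stable continuous strip $A$ contains a torus or an SNA, then $A$ is a basin of repulsion and $h(A)>0$. In particular $R(A)$ is uncountable on a.e. fiber.*

So finding such a strip already proves that the system has positive topological entropy, even when the visible attractor is a smooth curve. The enclosed attractor is needed. For $\epsilon=0$ and $1<a<5/4$, the strip $[a-a^2,a]$ is stable and the entropy is zero.

We turn to the birth of repellers. If a strip around a torus were born in a smooth saddle-node bifurcation, then at the bifurcation there would be a continuous strip whose interior is attracted to the torus. This cannot happen inside an absorbing area.

**Theorem 4 (no smooth saddle).** *Suppose a continuous strip $[d,u]$ contains a torus, and all points with $d<x<u$ are attracted to that torus. Then $d$ is an invariant curve, and every orbit below $d$ tends to $-\infty$.*

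For the birth of the first bounded orbits of the QPLM we can also control the exponent and the entropy. Let $\|\cdot\|$ denote the distance to the nearest integer.

**Theorem 5 (abrupt birth).** *Assume $\|n\omega\|\ge\gamma/n$ for all $n\ge1$, as holds for the golden mean with $\gamma=1/3$. Let $a\ge a_0(\gamma)$ and $\epsilon\ge0$. If the QPLM has a bounded orbit, then it has*

- *a repeller with entropy at least $\log2-10/\log a$, and*
- *an invariant graph with exponent at least $\frac12\log a-1$.*

*There is a largest $\epsilon$ with a bounded orbit, and it lies in $[a,a+2\sqrt a]$. At this value the topological entropy jumps from nearly $\log 2$ to zero.*

Finally, [4] tests for SNAs by keeping the length of a segment away from zero. We use a variant in which the perturbation acts at every step. Start from $J_0=\{\varphi(\theta)\}$, and let $J_{n+1}$ be the closed $\delta$-neighborhood of $MJ_n$. Put

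$$\operatorname{osc}\varphi=\limsup_{s\to0}\ \operatorname*{ess\,sup}_\theta|\varphi(\theta+s)-\varphi(\theta)| .$$

**Theorem 6 (test).** *If $\varphi$ is a torus, then $\sup_n|J_n|=O(\delta)$ as $\delta\to0$. If $\varphi$ is an SNA, then for every $\delta>0$ and a.e. $\theta$,*

$$\limsup_n|J_n|\ge\operatorname{osc}\varphi>0 .$$

## IV. Summary

We have shown that the segment map gives exact information about the forced logistic map, namely

- a decomposition of all expanding ergodic measures into transitive repellers,
- a universal bound on the number of repellers above each entropy level,
- positive entropy inside every stable strip that encloses a torus or an SNA,
- the absence of smooth saddles inside absorbing areas,
- a jump of the entropy in the golden-mean QPLM, and
- an exact test for SNAs.

The conjecture of [4] on the ring-shaped repeller is settled only in part. Theorem 3 gives positive entropy, and hence a positive exponent, as long as the surrounding strip is stable. Theorem 4 excludes a smooth birth. We have not proved that the exponent is positive exactly at the birth of this repeller. Theorem 5 proves the corresponding statement for a different birth, in which the competing behavior is escape to infinity. We have not verified stability of the strip at the particular parameters pictured in [4].

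## Appendix: proofs

We use three standard facts.

**(F1)** Let $s_n$ be the sign of $x_n$. Then $h(\mu)=\lim\frac1nH(s_0,\dots,s_{n-1}\mid\theta)$. Indeed, the first $n$ iterates are monotone on an interval with given signs. So $n$ preimages of a partition into $q$ intervals cut it into at most $nq$ pieces.

**(F2)** An ergodic measure satisfies Ruelle's inequality $h(\mu)\le\max\{\lambda(\mu),0\}$ [18]. If $h(\mu)>0$, its conditional measures on fibers have no atoms.

**(F3)** In a probability-preserving system, a quantity that never decreases along orbits is constant along a.e. orbit. Hence an inclusion between strands that holds at a later time held at the start. By the ergodic theorem, two strands whose distance tends to zero along times of density one are a.e. equal.

### Part 1: Decomposition (Theorem 1)

*Unstable sets.* Let $\mu$ be ergodic with $0<\chi<\lambda(\mu)$. Write $\hat x=(\theta,(x_n)_{n\in\mathbb Z})$ for points of its natural extension, and $\tau$ for the shift.

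Put $D_n=\prod_{i=1}^n|2x_{-i}|^{-1}$. For a.e. $\hat x$ we have $D_n=e^{-n\lambda+o(n)}$ and $|x_{-n}|\ge e^{-o(n)}$, so $\sum D_n/|x_{-n}|<\infty$. The usual distortion induction [19] gives a segment $V(\hat x)$ centered at $x_0$ on which all inverse branches along $\hat x$ are defined, with derivative at most $2D_n$. Choose it so short that its $n$-th pull-back has length at most $e^{-\chi n}$.

The segments

$$W_k(\hat x)=\bigcup_{j\le k}M^jV(\tau^{-j}\hat x)$$

increase with $k$. Their union consists exactly of the points that have a backward orbit asymptotic to $\hat x$. This is because $|V(\tau^{-j}\hat x)|$ exceeds a fixed positive number infinitely often. Let $W(\hat x)$ be the closure of the union. Then $MW(\hat x)=W(\tau\hat x)$.

**Lemma 1.** *Draw $\hat x$ and $\hat y$ from two such measures, possibly equal, independently given $\theta$. Almost surely, $y_0\in\operatorname{int}W(\hat x)$ implies $W(\hat y)\subset W(\hat x)$. The same holds with $W(\hat x)$ replaced by an invariant strip.*

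*Proof.* The law of the pair is invariant. By recurrence there are $\eta>0$ and infinitely many $n$ for which $W(\tau^{-n}\hat x)$ contains the $\eta$-neighborhood of $y_{-n}$. Any backward orbit asymptotic to $\hat y$ lies in this neighborhood for large such $n$. Its present point is therefore in $W(\hat x)$. ∎

*The cycle.* Say that $\hat x$ *fits* a rational interval $Q$ if $x_0\in Q\subset\operatorname{int}V(\hat x)$. Almost every $\hat x$ fits some $Q$. By Lemma 1, two orbits over $\theta$ that fit the same $Q$ almost surely have the same $W$. So $W$ takes countably many values on a typical fiber.

The conditional probability of the value $W(\hat x)$, given $\theta$, is positive and does not decrease along orbits. By (F3) and ergodicity it is a constant $1/p$. The $p$ values are thus permuted by $M$, and they form a cycle $A$.

*Attraction.* Let $J\subset W(\hat x)$ have $x_0$ in its interior. For large $n$ it contains the $n$-th pull-back of $V(\tau^n\hat x)$. Hence for each $k$ and all large $n$,

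$$W_k(\tau^n\hat x)\subset M^nJ\subset W(\tau^n\hat x).$$

Since $\operatorname{dist}(W_k,W)\to0$ a.e., the ergodic theorem shows that $J$ is attracted. So $\mu$ is carried by $R(A)$.

*Proof of (a).* If a point lies in $R(I)\cap R(I')$, a short segment around it is attracted to both strands. Then $I=I'$ by (F3), and the two cycles coincide by ergodicity. This gives disjointness and uniqueness. In particular every basin of repulsion arises from the construction above.

For countability, choose one measure for each basin. For fixed $Q$, consider the set of $\theta$ over which this measure gives positive conditional mass to orbits fitting $Q$. By Lemma 1, these sets are a.e. disjoint for different basins. Each basin has such a set of positive measure for some $Q$.

*Proof of (b).* The segment $J$ is attracted. So for $n$ in a set of density one, each point $y$ in question is interior to $M^nJ$. The polynomial $f^n_\theta-y$ then changes sign at some $x\in\operatorname{int}J$. Every neighborhood of $x$ maps onto a neighborhood of $y$, so $x\in R(I)$.

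*Proof of (c).* If two strands fold over the same $\theta$, their images have the same upper end $c(\theta)$ and are therefore nested. By (F3) the strands themselves are nested. Suppose this happens with positive probability, with a strand of $B$ inside a strand of $A$. By ergodicity, a.e. strand of $B$ lies in a strand of $A$, and a.e. strand of $A$ contains one of $B$. ∎

We note one consequence. Within a single cycle, the number of strands contained in a given strand is constant by (F3), and it equals one for a minimal strand. So different strands of a cycle are never nested, and never fold together. Thus

$$m\{\theta:\text{some strand of }A\text{ folds}\}=p(A)\,\nu(A). \tag{2}$$

### Part 2: Counting (Theorem 2)

Let $\mu$ be an ergodic measure on $R(A)$ with $\lambda>0$. Given $\theta$ and the initial strand, the sign of $x_n$ is determined unless the strand folds at time $n$. So at most $p(A)\,2^{n\nu(A)+o(n)}$ sign words of length $n$ occur, and (F1) gives the first inequality in (1).

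Now let $B\prec A$. Choose strands $B_0\subset A_0$ with $x_0\in A_0$, and let $B_n\subset A_n$ be their images. Almost surely $x_n\notin\operatorname{int}B_n$. Otherwise Lemma 1 would put a strand of $A$ inside a strand of $B$, forcing $A=B$. So $x_n$ lies to the left or to the right of $B_n$.

Given this side, we count the possibilities for the pair consisting of the sign of $x_n$ and the side of $x_{n+1}$.

1. If $A_n$ does not fold, the map is monotone on it. There is one possibility.
2. If $B_n$ folds, the side determines the sign. The upper end of $B_{n+1}$ is the critical value, so $x_{n+1}$ is on the left. There is one possibility.
3. Suppose $A_n$ folds and $B_n$ does not. A point on the side of $B_n$ away from $0$ has one possibility. On the other side, a point with the sign of $B_n$ goes to the right, and a point with the opposite sign may go to either side. There are at most three possibilities.

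The third case has frequency $\nu(A)-\nu(B)$. Now (F1) gives the second inequality in (1). Summing along a chain gives the bound $\log 3$.

Next take any $N\ge1$ basins with entropy at least $h$. Each has $\nu>0$. By Theorem 1(c), those above a given one form a chain, so the family is a forest under $\prec$. Incomparable members fold over a.e. disjoint sets.

If $B\prec A$ in this forest, a strand of $B$ lies in only one strand of $A$, since otherwise two strands of $A$ would later fold together. Hence $p(B)\ge p(A)$. By (2), the excess

$$e(A)=\nu(A)-\sum_{B\text{ child of }A}\nu(B)$$

is nonnegative. The excesses sum to the total of $\nu$ over the roots, which is at most $1$.

By (1), a leaf has $e\ge h/\log2$, and a vertex with exactly one child has $e\ge h/\log3$. If there are $\ell$ leaves and $v$ such vertices, then

$$\frac{\ell h}{\log2}+\frac{vh}{\log3}\le1 .$$

At most $\ell-1$ vertices have two or more children. Therefore $N\le2\ell+v-1\le(\log4)/h-1$. For $N=2$ we have $(\ell,v)=(2,0)$ or $(1,1)$, which gives the last assertion. ∎

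*Equality in (1).* Let $c$ alternate between $K$ and $K^2-0.6/K$, with $K$ large. The two-step map is $F(x)=-0.6/K+2Kx^2-x^4$. In the coordinate $X=-2Kx$ it is close to $1.2-X^2$ on bounded sets. Its fixed point near $X=0.70$ has a basin of repulsion $B$, close to $-0.24\le X\le1.2$, with $\nu(B)=1/2$.

Let $x=q$ be the fixed point near $X=-1.70$, and let $x=-\xi$ be the leftmost fixed point. Each of $[-\xi,-q]$ and $[q,\xi]$ contains two branches covering $[q,\xi]$ and one covering $[-\xi,-q]$. This gives an ergodic measure of entropy $\frac12\log3$. Its basin $A$ has $\nu(A)>1/2$ by the first inequality in (1). So $B\prec A$, and the second inequality is an equality.

### Part 3: Chaos in stable strips (Theorem 3)

**Lemma 2.** *Let $l<\varphi<r$ be bounded and measurable, with $\varphi$ an invariant graph. If $f_\theta$ maps $[l,r](\theta)$ bijectively onto $[l,r](\theta+\omega)$ a.e., then $\lambda(\varphi)>0$.*

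*Proof.* Put $g=(r-l)/((\varphi-l)(r-\varphi))$. A direct computation gives

$$\frac{|2\varphi(\theta)|\,g(\theta+\omega)}{g(\theta)}=1+\frac{(\varphi-l)(r-\varphi)}{(\varphi+l)(\varphi+r)}\in(1,2].$$

The coboundary $\log g(\theta+\omega)-\log g(\theta)$ is thus bounded below, so it has mean zero. Take logarithms and integrate. ∎

Let $\mathcal B$ be the set of segments that converge to $A=[d,u]$ under the segment map. By stability, $\mathcal B$ is open and the convergence is uniform on compact subsets. A segment is in $\mathcal B$ if and only if its image is. A subsegment of $A$ that contains a member of $\mathcal B$ is in $\mathcal B$.

Say that $A$ *splits* if some $A(\theta_0)$ contains two members of $\mathcal B$ with disjoint interiors.

*Step 1: if $A$ splits, the conclusion holds.* Shrink the two segments so that they are disjoint and interior to $A(\theta_0)$. At a late and close return to $\theta_0$, the image of either one covers both. Taking preimages, we obtain three disjoint members $J_1<J_2<J_3$ of $\mathcal B$ interior to $A(\theta_0)$.

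Choose a short open arc $O\ni\theta_0$ over which they remain so. Make its return times so long that, at each return, the image of each $J_i$ covers all three. Then for every $\theta$, every sequence of labels in $\{1,2,3\}$ is realized by an orbit in $A$ at its successive visits to $O$.

Draw $\theta$ from $m$ and the labels independently and uniformly, and take the leftmost point realizing them. Let $\mu$ be a weak limit of the time averages of this distribution. The labels depend continuously on the point, except over the null set of $\theta$ whose orbit meets $\partial O$. So under $\mu$ they are still independent and uniform given $\theta$. The system formed by $\theta$ and the labels is ergodic, so we may replace $\mu$ by an ergodic component with the same property.

Then $h(\mu)\ge m(O)\log3>0$. By (F2), $\lambda(\mu)>0$ and $\mu$ is carried by the interior of $A$. By Lemma 1, its basin of repulsion $B$ lies in $A$.

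Suppose $B\neq A$. By (F3), almost no strand of $B$ over $O$ contains $J_2$. So each strand meets at most two of the $J_i$, and only $p(B)2^n$ label words of length $n$ can occur given $\theta$. This contradicts their uniform distribution. Hence $B=A$.

It remains to show that $A$ splits. Assume it does not. If $d=-u$ on some fiber, both halves of that fiber map onto $A$, and $A$ splits. So $d+u$ has constant sign. Below, a prime denotes the value over $\theta+\omega$.

*Step 2: $d+u<0$ is impossible.* In this case $d<0$ and $d'=f_\theta(d)$. Start from $[d+g,u]$ with $g>0$ small. By stability the gap $g$ between the lower end and $d$ stays small, so it evolves by $g'=g(2|d|-g)$.

The length $L=u-d$ satisfies $L'=d^2-\min(u,0)^2\le L(2|d|-g)$. So $g/L$ never decreases. This contradicts convergence to $A$.

*Step 3: $d+u>0$ is impossible.* In this case $d'=f_\theta(u)$. Let $\varphi$ be the enclosed graph, and put $I^-=[d,\varphi]$ and $I^+=[\varphi,u]$. Then

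$$MI^+(\theta)\supset I^-(\theta+\omega),\qquad MI^-(\theta)\supset I^+(\theta+\omega)\ \text{ if }\varphi(\theta)\ge0. \tag{3}$$

Let $E^\pm=\{\theta:I^\pm(\theta)\in\mathcal B\}$. These sets are disjoint because $A$ does not split. If $\theta+\omega\in E^+$, then $\varphi(\theta)\ge0$. Otherwise $[\varphi,0]$ and $[0,-\varphi]$ would both lie in $A(\theta)$ and map onto $I^+(\theta+\omega)$.

So (3) gives $E^\pm-\omega\subset E^\mp$ up to null sets. If $E^+$ had positive measure, ergodicity of the rotation by $2\omega$ would give both sets full measure. Hence $E^+$ is null.

The segments $A(\theta)\cap[0,\infty)$ map onto $A$. By compactness there is $\kappa>0$ with $A(\theta)\cap[\kappa,\infty)\in\mathcal B$ for all $\theta$. Since $E^+$ is null, $\varphi>\kappa$ a.e.

Let $S(\theta)$ be the segment of points whose whole forward orbit lies in $x\ge0$. Since $\lambda(\varphi)<0$, a small neighborhood of $\varphi(\theta)$ stays within $\kappa$ of the graph forever, for a.e. $\theta$. So $\varphi\in\operatorname{int}S$ a.e.

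If $0\notin S(\theta)$, then $c(\theta)$ lies above $S(\theta+\omega)$, and $S(\theta)$ is mapped bijectively onto $S(\theta+\omega)$. By Lemma 2 this cannot hold a.e. So $0\in S(\theta)$ on a set of positive measure, and there

$$I^+(\theta+\omega)\subset f_\theta[0,\varphi(\theta)]\subset S(\theta+\omega).$$

By (3), the set where $I^+\subset S$ is forward invariant under the rotation by $2\omega$. It therefore has full measure, and so does the set where $I^-\subset S$.

Thus $A\subset[0,\infty)$, and $A$ is mapped bijectively with its ends exchanged. The disjoint sets $\{\varphi=u\}$ and $\{\varphi=d\}$ are exchanged by the rotation, so they are null. Lemma 2 now gives $\lambda(\varphi)>0$, a contradiction. ∎

### Part 4: Absence of smooth saddles (Theorem 4)

Let $T$ be a torus. Choose $\eta>0$ with $\int\log(|2T|+\eta)\,dm<0$. By unique ergodicity there are $C$ and $q<1$ such that

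$$\prod_{i<n}\big(|2T(\theta+i\omega)|+\eta\big)\le Cq^n\quad\text{for all }\theta\text{ and }n. \tag{4}$$

So a thin tube around $T$ is attracted uniformly. The basin $U$ of $T$ is open, and its compact subsets are attracted uniformly.

Let $P^+$ and $P^-$ be the closed sets of $\theta$ for which $u(\theta)$, respectively $d(\theta)$, lies outside $U$. They cover the circle, since otherwise a whole fiber of the strip would shrink to a point.

Suppose $\theta+\omega\in P^+\cap P^-$. The two ends over $\theta+\omega$ can only be images of the two ends over $\theta$. So $\theta\in P^+\cap P^-$, and the strip does not fold over $\theta$. By minimality of the rotation, $P^+\cap P^-$ is then the whole circle, and Lemma 2 gives $\lambda(T)>0$. Hence $P^+$ and $P^-$ are disjoint, and by connectedness one of them is empty.

Suppose $P^-$ is empty. Then $u$ is invariant, and $f_\theta$ takes its maximum on the strip at $u$, so $u\le0$. Then $d$ is an invariant curve in $U$, so $d=T$. With $L=u-d$ we have $L'/L=|d+u|<2|d|$, which gives $\lambda(T)>0$. This is a contradiction.

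So $P^+$ is empty. Then $d$ is invariant, and $f_\theta$ takes its minimum on the strip at $d$. Thus $d<0$, $|u|\le|d|$ and $L'\le2|d|L$. For an orbit at distance $g$ below $d$,

$$\frac{g'}{L'}\ge\frac gL\Big(1+\frac{g}{2|d|}\Big).$$

Since $L$ and $|d|$ are bounded above and away from zero, $g\to\infty$. ∎

### Part 5: Birth with positive entropy (Theorem 5)

Throughout, $a$ is large and constants $C$ depend only on $\gamma$. Let $r>0$ solve $r^2=a+\epsilon+r$. Orbits that leave $[-r,r]$ tend to $-\infty$.

Suppose there is a bounded orbit. Its closure meets every fiber, so $a-\epsilon\ge-r$. This gives $r\le2\sqrt a$ and $\epsilon\le a+2\sqrt a$. Define

$$\rho^{(0)}=r,\qquad\rho^{(n+1)}(\theta)=\sqrt{c(\theta)+\rho^{(n)}(\theta+\omega)} .$$

By induction, every point with a bounded orbit has $|x|\le\rho^{(n)}(\theta)$, so the radicands are nonnegative. The sequence decreases to a function $\rho$ with $\rho^2(\theta)=c(\theta)+\rho(\theta+\omega)$. Thus $-\rho$ is an invariant graph.

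For $\epsilon\le a$ we have $c\geq0$, so this construction always works and produces bounded orbits. The set of $\epsilon$ with a bounded orbit is closed. It therefore has a maximum in $[a,a+2\sqrt a]$.

*Step 1: there is $\theta_*$ such that*

$$\rho(\theta)\ge\sqrt a\,\|\theta-\theta_*\|\quad\text{for all }\theta. \tag{5}$$

For $\epsilon\le a/2$ this follows from $\rho^2\ge a/2$. Let $\epsilon>a/2$, and put $X=\rho^2$ and $X_0=\inf X$. Let $\theta_*$ be a limit of points at which $X$ tends to $X_0$, and write $t(\theta)=\|\theta-\theta_*\|$. We have

$$c\le X\le c+r,\qquad c(\theta)\ge a-\epsilon+4a\|\theta-\tfrac12\|^2 .$$

It follows that $\|\theta_*-\frac12\|\le a^{-1/4}$, and that (5) holds when $t\ge4a^{-1/4}$.

Suppose (5) fails somewhere. Let $t_0\in(0,4a^{-1/4}]$ be the supremum of $t$ over the points where it fails. Put $I=\{t\le t_0\}$ and $n=\lfloor\gamma/(3t_0)\rfloor$. For $\theta\in I$ and $1\le i\le n$,

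$$t(\theta+i\omega)\ge\tfrac23\|i\omega\|>t_0,$$

so (5) holds at $\theta+i\omega$.

The points $0,\omega,\dots,k\omega$ are $\gamma/k$-separated. Hence the $j$-th smallest of $\|\omega\|,\dots,\|k\omega\|$ is at least $j\gamma/(2k)$, and their product is at least $(\gamma/2e)^k$. With $b=2\gamma/(3e)$ we get

$$\prod_{i=1}^k2\rho(\theta+i\omega)\ge(b\sqrt a)^k\qquad(\theta\in I,\ k\le n). \tag{6}$$

Put $c_i(\theta)=c(\theta+i\omega)$ and $y_i(\theta)=\rho^{(n+1-i)}(\theta+i\omega)$. Then $y_i^2=c_i+y_{i+1}$, $y_{n+1}=r$ and $y_i\ge\rho(\theta+i\omega)>0$ for $i\le n$. So the $y_i$ are smooth on $I$, and $D_k=\prod_{i\le k}2y_i$ lies between $(b\sqrt a)^k$ and $(4\sqrt a)^k$.

With dots denoting $\theta$-derivatives,

$$\dot y_i=D_{i-1}\sum_{k=i}^n\frac{\dot c_k}{D_k},\qquad \ddot y_1=\sum_{k=1}^n\frac{\ddot c_k-2\dot y_k^2}{D_k}.$$

Hence $|\dot y_i|\le C\sqrt a\,(4/b)^i$, and

$$|\ddot y_1|\le Ca\sum_{k\ge1}\Big(\frac{16}{b^3\sqrt a}\Big)^k\le C\sqrt a .$$

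On $I$ we have $\ddot c\ge19a$. So $Y=c+y_1$ satisfies $\ddot Y\ge16a$ there.

At step $i$, the difference $y_i-\rho(\theta+i\omega)$ equals the next difference divided by $y_i+\rho(\theta+i\omega)$. By (6),

$$0\le Y-X\le\eta:=r\,(b\sqrt a)^{-n}\quad\text{on }I.$$

Since $n$ is large and $t_0>\gamma/(3n+3)$, we have $\eta\le at_0^2/4$.

Now $Y\ge X_0$ on $I$, and $Y(\theta_*)\le X_0+\eta$. Take $\theta\in I$ with $t>t_0/2$, and let $\theta_1$ be the midpoint of $\theta$ and $\theta_*$. Convexity gives

$$X(\theta)\ge Y(\theta)-\eta\ge2Y(\theta_1)-Y(\theta_*)+4at^2-\eta\ge X_0+4at^2-2\eta\ge at^2 .$$

So (5) holds for all $t>t_0/2$, contrary to the choice of $t_0$. This proves (5).

Since $\int|\log\|\theta\||\,d\theta=1+\log2$, we obtain $\lambda(-\rho)\ge\frac12\log a-1$.

*Step 2: a horseshoe.* Write $\rho_k=\rho(\theta-k\omega)$ and $K(\theta)=[-\rho(\theta),\rho(\theta)]$. Let $G$ be the set of $\theta$ with $c(\theta)\ge r+1$ and

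$$\rho_k\prod_{i=1}^k\rho_i\ge4\sqrt a\quad\text{for all }k\ge1. \tag{7}$$

By the maximal ergodic inequality, all backward averages of $|\log t|$ are at most $\frac18\log a$ outside a set of measure $8(1+\log2)/\log a$. Outside that set, (5) bounds the left side of (7) below by $a^{(k+1)/2-k/4}\ge4\sqrt a$. The condition $c\ge r+1$ excludes measure $O(a^{-1/4})$. So $m(G)\ge1-14/\log a$.

For $g\le\rho$, the image of $[-\rho,-\rho+g]$ starts at $-\rho(\theta+\omega)$ and has length $g(2\rho-g)\ge\rho g$. Start from the left half of $K(\theta-N\omega)$. At each intermediate step keep only the part of the image in the left half of $K$. The final image starts at $-\rho(\theta)$ and has length at least

$$\min_{1\le k\le N}\ \rho_k\prod_{i=1}^k\rho_i .$$

For $\theta\in G$ this is at least $2\rho(\theta)$, so the image covers $K(\theta)$. The right half has the same image as the left half.

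Hence every choice of signs at the successive visits to $G$ is realized by a bounded orbit. At such a visit, $x^2\ge c-r\ge1$, so different choices give $1$-separated orbits. The topological entropy on the compact set of bounded orbits is therefore at least

$$m(G)\log2>\log2-10/\log a.$$

The variational principle, (F2) and Theorem 1 give the required repeller. ∎

### Part 6: The test (Theorem 6)

Let $\varphi$ be a torus, and let $e_n$ be the largest distance from $J_n$ to the graph. While $e_n\le\eta$ we have

$$e_{n+1}\le(|2\varphi(\theta+n\omega)|+\eta)\,e_n+\delta.$$

By (4), $e_n\le C\delta/(1-q)$ for all $n$ when $\delta$ is small.

Now let $\varphi$ be an SNA. Then $\operatorname{osc}\varphi>0$, since otherwise its mollifications would converge to it in $L^\infty$ and it would agree a.e. with a continuous function.

Take $s$ so small that $|c(\cdot+s)-c|\le\delta$ everywhere and $|\varphi(\cdot+s)-\varphi|\le\delta$ on a set of positive measure. Write $\theta_n=\theta+n\omega$. For $n\ge1$, the segment $J_n$ contains the $\delta$-neighborhood of $\varphi(\theta_n)$. By ergodicity it contains $\varphi(\theta_n+s)$ at some time.

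It then contains $\varphi(\theta_n+s)$ at all later times, because $f_{\theta_n+s}$ and $f_{\theta_n}$ differ by at most $\delta$. Hence for a.e. $\theta$,

$$\limsup_n|J_n|\ge\operatorname{ess\,sup}|\varphi(\cdot+s)-\varphi|.$$

Let $s\to0$ along a sequence realizing $\operatorname{osc}\varphi$. ∎
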